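\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathbb F_2}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\sm}{\wedge}
\DeclareMathOperator{\imm}{imm}
\DeclareMathOperator{\emb}{emb}

\title{Immersions up to cobordism and powers of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stiefel--Whitney numbers give a lower bound $a(M)$ for the codimension in
which a closed manifold $M$ immerses in Euclidean space up to cobordism. The
bound is not attained in general. We prove that for every $M$ the
corresponding bound is attained by some Cartesian power of $M$. It follows
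that the least codimension in which $M^t$ immerses, or embeds, up to
cobordism is $t\,a(M)+O(1)$. In terms of homotopy theory, the $2$--primary
torsion in the cobordism ring of immersions agrees with a ring of polynomial
invariants, up to nilpotent elements and Frobenius powers. The proof uses
flag manifolds, Mahowald's Thom spectrum and a splitting theorem for smash
powers.
\end{abstract}

\maketitle

Which closed $n$--manifolds are cobordant to a manifold immersed in
$\R^{n+k}$? There is an obvious necessary condition: every normal
Stiefel--Whitney number with a factor $\bar w_i$, $i>k$, must vanish. We show
that this condition becomes sufficient on passing to a power. That is,
\emph{$M$ satisfies it if and only if, for some $t\ge1$, the manifold $M^t$
is cobordant to one which immerses in $\R^{t(n+k)}$}
(theorem~\ref{main}). There is no restriction on $n$ or $k$. Behind this lies
a description of the torsion in the cobordism ring of immersions up to
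$F$--isomorphism (theorem~\ref{Fiso}), of the kind that Quillen \cite{Q} gave
for the cohomology of a finite group.

The starting point was the last section of Fenn, Rourke and Sanderson's
\emph{James bundles} \cite{FRS}. They build bordism theories from immersed
hypersurfaces, compare them with Mahowald's Thom spectrum, and deduce
restrictions on the Stiefel--Whitney classes of the manifolds which occur.
Here we ask how far restrictions of this sort are the only ones, in the basic
case of immersions in Euclidean space.

Wells \cite{W} identified the cobordism groups of these immersions with the
stable homotopy groups of the Thom spaces $MO(k)$, so the opening question
asks for a stable Hurewicz image. Brown \cite{B1} found the best codimension
that depends on $n$ alone. Liulevicius \cite{L} began the comparison, for
individual cobordism classes, of the true codimension with the one predicted
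by characteristic numbers. They differ already for $k=1$, because of Hopf
invariant one \cite{B2}. Stong \cite{S} studied codimensions up to three. We
know of no earlier form of the converse that holds in all dimensions and
codimensions. The question for $t=1$ is not settled here, and we obtain no
useful bound for $t$.

Two devices are borrowed from work on nilpotence. One is Nishida's use of
extended powers to approximate an Eilenberg--MacLane spectrum \cite{N}, in
the form supplied by Mahowald \cite{Ma}. The other is the use of finite
complexes with flat Adams vanishing lines, as in Hopkins and Smith \cite{HS}.
The statement about the kernel in theorem~\ref{Fiso} follows directly from a
theorem of Mathew, Naumann and Noel \cite{MNN}; the new part is the statement
about the image.

Section 1 fixes notation and states the two theorems. Section 2 obtains a
large supply of spherical classes from flag manifolds. Section 3 shows that
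the obstruction to splitting the top cell off a $t$--fold smash power can be
confined to a range of $o(t)$ dimensions. In section 4 this gives a
criterion, valid in commutative ring spectra generally, for a homology class
to have a spherical power. Section 5 applies the criterion to immersions.

\section{Definitions and statements}

Manifolds are smooth and closed, and cobordism is unoriented. Homology has
coefficients in $\F$ unless others are shown, and $h$ denotes the mod $2$
Hurewicz map of a spectrum. A homology class is \emph{spherical} if it lies
in the image of $h$. It is \emph{primitive} if it pairs to zero with $Sq^iu$
for all $u$ and all $i>0$. Spherical classes are primitive.

\subsection*{The ring of immersions}

Whitney sum makes
$$\mathcal I=\bigvee_{k\ge0}\Sigma^\infty MO(k)$$
an $E_\infty$ ring spectrum \cite[chapter IX]{LMS}. It is connective and of
finite type. We call $k$ the \emph{weight}. For $k\ge1$ the weight $k$ part
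of $\pi_{n+k}\mathcal I$ is the cobordism group of immersions of
$n$--manifolds in $\R^{n+k}$ \cite{W}. The product is the Cartesian product
of immersions.

The reduced cohomology of $MO(k)$ consists of the symmetric polynomials in
classes $x_1,\dots,x_k$ of degree one which are divisible by $x_1\cdots x_k$.
Dually
$$H_*\mathcal I=\F[b_1,b_2,\dots],$$
where $b_i\in H_i(\RP^\infty)$ has degree $i$ and weight $1$. Let $K$ be a
field of characteristic $2$ and let $f=\sum_{i\ge1}f_iX^i\in XK[[X]]$. For
$p\in H_*\mathcal I$, write $p(f)$ for the value of $p$ at $b_i=f_i$. If $p$
has weight $k$, then
\begin{equation}\label{eval}
p(f)=\langle f(x_1)\cdots f(x_k),\,p\rangle .
\end{equation}
By Milnor's description of the dual Steenrod algebra, the primitives are the
polynomials invariant under the substitutions
$f(X)\mapsto f(X+c_1X^2+c_2X^4+\cdots)$.

\begin{lemma}\label{oddideal}
Every primitive of positive degree lies in the ideal $(b_1,b_3,b_5,\dots)$.
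\end{lemma}

\begin{proof}
The coefficient of $b_{2i_1}\cdots b_{2i_k}$ in $p$ is $\langle
u^2,p\rangle$, where $u$ is the monomial symmetric function with exponents
$i_1,\dots,i_k$. Since $u^2=Sq^{\deg u}u$, this vanishes for primitive $p$.
\end{proof}

\subsection*{The algebraic bound}

The maps $\Sigma^\infty MO(k)\to\Sigma^kMO$ are injective in homology, where
they set $b_1=1$. A manifold $M$ has a Hurewicz image $p_M\in
H_*MO=\F[b_2,b_3,\dots]$, whose coefficients are its normal Stiefel--Whitney
numbers in the basis of monomial symmetric functions. By Thom's theorem,
$M\mapsto p_M$ is an injective homomorphism on the cobordism ring.

\begin{definition}
Let $M$ be a manifold of dimension $n>0$ which does not bound. Let $a(M)$ be
the degree of $p_M$ as a polynomial in the $b_i$. Let $\imm(M)$, respectively
$\emb(M)$, be the least $k$ such that $M$ is cobordant to a manifold which
immerses, respectively embeds, in $\R^{n+k}$.
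\end{definition}

The ideal $(w_{k+1},w_{k+2},\dots)$ is spanned by the monomial symmetric
functions with more than $k$ parts. So $a(M)\le k$ is exactly the condition
on Stiefel--Whitney numbers stated in the introduction. A polynomial ring has
no zero divisors, and therefore
\begin{equation}\label{lower}
t\,a(M)=a(M^t)\le\imm(M^t)\le\emb(M^t).
\end{equation}

\begin{example}
The total normal class of $M=\RP^{2^j-2}$, $j\ge2$, is $1+x$. Hence
$p_M=b_{2^j-1}$ and $a(M)=1$. But $\imm(M)=1$ only for $\RP^2$ and $\RP^6$
\cite{B2}. So the power in the next theorem cannot be omitted.
\end{example}

\begin{theorem}\label{main}
For every non-bounding manifold $M$ of positive dimension there is an integer
$t_0\ge1$ such that $\imm(M^t)=t\,a(M)$ for all positive multiples $t$ of
$t_0$.
\end{theorem}

\begin{theorem}\label{Fiso}
Let $\mathcal T\subset\pi_*\mathcal I$ be the ideal of $2$--primary torsion,
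and let $\mathcal P\subset H_*\mathcal I$ be spanned by the primitives of
positive degree. Then $h\colon\mathcal T\to\mathcal P$ is an
$F$--isomorphism:
\begin{enumerate}
\item every element of its kernel is nilpotent;
\item for each $p\in\mathcal P$ there is a $j$ with
$p^{2^j}\in h(\mathcal T)$.
\end{enumerate}
\end{theorem}

Both theorems are proved in section 5.

\section{Flag manifolds}

In this section we find enough spherical classes to detect every power series
with nonzero derivative.

\begin{proposition}\label{flags}
Let $K$ be a field of characteristic $2$, and let $f\in XK[[X]]$ have
$f'\ne0$. Then there is an element $z\in\pi_*\mathcal I$ of odd degree with
$h(z)(f)\ne0$.
\end{proposition}

We may assume that $K$ is algebraically closed. The element $z$ will be a
flag manifold carrying a sum of line bundles. To choose the line bundles we
need to know that the values of $f$ on linear forms generate a large
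subalgebra.

\subsection*{Power series in two variables}

Let $r$ be the order of $f$ and put $O=K[[x,y]]$. The ring $K[[y]]$ is free
over $K[[f(y)]]$ with basis $1,y,\dots,y^{r-1}$. So $O$ is finite over each
of the subrings
$$O_0=K[[f(x),f(y)]][f(x+y)]\ \subset\ O_1=K[[x,f(y)]][f(x+y)].$$

\begin{lemma}\label{cond1}
There is a series $c\in O$ with $c(x,0)\ne0$ and $cO\subset O_1$.
\end{lemma}

\begin{proof}
Regard $O/O_1$ as a finite module over $K[[x,f(y)]]$. The prime $(f(y))$ has
residue field $K((x))$, and the fibre of $O$ there is $K((x))[y]/(y^r)$. This
algebra is generated by
$$f(x+y)-f(x)=f'(x)\,y+\cdots .$$
By Nakayama's lemma, $O/O_1$ vanishes when localised at $(f(y))$. It is
therefore killed by an element $c$ outside that prime.
\end{proof}

A series $g\in XK[[X]]$ is \emph{additive} if $g(x+y)=g(x)+g(y)$. An additive
series with $g'(0)\ne0$ acts on $O$ by $(x,y)\mapsto(g(x),g(y))$.

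\begin{lemma}\label{cond0}
There are a finite group $\Gamma$ of odd order, consisting of additive series
$g$ with $f\circ g=f$, and a nonzero $c_0\in O_0$ such that
$c_0O^\Gamma\subset O_0$.
\end{lemma}

\begin{proof}
Let $L_0\subset L$ be the fraction fields of $O_0\subset O$. We show that
this extension is Galois and identify its group. By Weierstrass preparation,
$f(X)-u$ is a unit times a monic polynomial $W(X;u)\in K[[u]][X]$ with
$W(X;0)=X^r$. The ring $O_0$ is complete, so it contains $K[[f(x+y)]]$. Each
of $v=x,\ y,\ x+y$ is a root of $W(X;f(v))\in L_0[X]$, and the root is simple
because $f'\ne0$. Thus $L=L_0(x,y)$ is finite and separable over $L_0$.

Let $\bar L$ be a separable closure of $L$, and let $\bar L_v$ be the
separable closure of $K((v))$ in $\bar L$. By Hensel's lemma, the Taylor
homomorphism $\phi(x,y)\mapsto\phi(x+\xi,y+\eta)$ extends uniquely to a
homomorphism $T\colon\bar L\to\bar L[[\xi,\eta]]$ with $T(u)\equiv u$ modulo
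$(\xi,\eta)$. By the same uniqueness, $T$ carries $\bar L_x$, $\bar L_y$ and
$\bar L_{x+y}$ into $\bar L_x[[\xi]]$, $\bar L_y[[\eta]]$ and
$\bar L_{x+y}[[\xi+\eta]]$ respectively.

Only elements of $K$ are fixed by $T$. Indeed, a fixed element of $L$ has
zero partial derivatives, so it is a square, and its square root is again
fixed. It is therefore a $2^j$--th power for all $j$, and so lies in $K$. If
$u\in\bar L$ is fixed, apply $T$ to its monic minimal equation over $L$. The
coefficient of each nonconstant monomial in $\xi,\eta$ is an equation of
lower degree for $u$, and so is trivial. Hence the minimal polynomial has
fixed coefficients, and $u\in K$.

Now let $\sigma\colon L\to\bar L$ be an $L_0$--embedding. Then $\sigma v\in
\bar L_v$ for $v=x,y,x+y$. Applying $T$ to $\sigma x+\sigma y=\sigma(x+y)$
shows that
$$T(\sigma x)=\sigma x+g(\xi),\qquad T(\sigma y)=\sigma y+g(\eta)$$
for one and the same additive series $g$. Its coefficients lie in $\bar
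L_x\cap\bar L_y$, so they are fixed by $T$ and lie in $K$. The element
$\lambda=\sigma x-g(x)$ is also fixed, so it lies in $K$. Setting $x=0$ in
$W(g(x)+\lambda;f(x))=0$ gives $\lambda=0$. Thus $\sigma x=g(x)$ and $f\circ
g=f$, and in particular $g'(0)\ne0$. In the same way $\sigma y=g(y)$.

So $L/L_0$ is Galois, and its group $\Gamma$ consists of series of the
required kind. If $g\circ g=\mathrm{id}$ then
$(g+\mathrm{id})\circ(g+\mathrm{id})=0$, so $g=\mathrm{id}$. Hence $\Gamma$
has odd order. Finally $O^\Gamma$ is a finite $O_0$--submodule of $L_0$, and
we take for $c_0$ a common denominator.
\end{proof}

\subsection*{Proof of proposition \ref{flags}}

The flag manifold $Fl_n=O(n)/O(1)^n$ is the quotient of a Lie group by a
finite subgroup, so it is parallelisable. Its dimension is $N=n(n-1)/2$. The
ring $\Lambda=H^*(Fl_n;K)$ is the quotient of $K[x_1,\dots,x_n]$ by the
symmetric polynomials of positive degree. We use three standard facts about
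it. First, $x_i^n=0$. Second, the monomials $\prod x_i^{a_i}$ with $a_i\le
n-i$ form a basis. Third, by Poincar\'e duality, every nonzero ideal contains
the generator $\omega$ of degree $N$.

Let $B\subset\Lambda$ be the subalgebra generated by all $f(x_i)$ and
$f(x_i+x_j)$. It is enough to find an $n$ for which $N$ is odd and $\omega\in
B$. For then some product $f(\ell_1)\cdots f(\ell_k)$ is nonzero on $[Fl_n]$,
where the $\ell_i$ are first Stiefel--Whitney classes of line bundles. The
sum of these bundles gives a map $Fl_n\to BO(k)\subset MO(k)$. With a framing
of $Fl_n$ it defines $z\in\pi_N\mathcal I$, and $h(z)(f)\ne0$ by
\eqref{eval}.

Take $c$, $c_0$ and $\Gamma$ from the two lemmas. Let $\gamma$ and $\gamma_0$
be the total orders of $c$ and $c_0$, let $e$ be the order of $c(x,0)$, and
put $d=2\gamma$. Choose $n\ge6$ with
$$n\equiv2 \bmod 4,\qquad |\Gamma|\text{ dividing }n,\qquad
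n/2\ge2\gamma+\gamma_0+2ed .$$
Then $N$ is odd and divisible by $|\Gamma|$. Put $m=n-d$, so that $m\ge n/2$.

Write $B_j=B[x_1,\dots,x_j]$, and let $\mathfrak c_j$ be the ideal of those
$u\in B_j$ with $uB_j\subset B_{j-1}$. For every $i<j$, lemma~\ref{cond1}
gives $c(x_i,x_j)\in\mathfrak c_j$, and hence $x_i^e\in\mathfrak
c_j+x_jB_j$. Since $x_j^n=0$, a product of $n$ such elements $x_i^e$, with
repeats allowed, lies in $\mathfrak c_j$. Thus $v=(x_1\cdots x_{n/2})^{2e}$
lies in $\mathfrak c_j$ for all $j>m$. It follows that
$$u=v^d\prod_{j=2}^m c(x_{j-1},x_j)
\qquad\text{satisfies}\qquad u\Lambda\subset B_1 .$$

We claim that $c_0(x_1,x_2)\,u\ne0$ in $\Lambda$. Regard it as a power
series, and consider its homogeneous part of lowest degree. This is a nonzero
polynomial in $x_1,\dots,x_m$. For $i\le n/2$ its degree in $x_i$ is at most
$2\gamma+\gamma_0+2ed\le n-i$. For $n/2<i\le m$ its degree in $x_i$ is at
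most $2\gamma\le n-i$. So it is a nonzero combination of basis monomials,
which proves the claim. Consequently
$$\omega=c_0(x_1,x_2)\sum_a x_1^a\beta_a\qquad\text{for some }\beta_a\in B.$$

The group $\Gamma$ acts on $\Lambda$ by $x_i\mapsto g(x_i)$. It fixes $B$,
which contains $c_0(x_1,x_2)$. It also fixes $\omega$, because $g'(0)^N=1$.
Since $|\Gamma|$ is odd we can average the last equation over $\Gamma$. This
replaces each $x_1^a$ by the image of an element of $O^\Gamma$.
Lemma~\ref{cond0} now gives $\omega\in B$. \qed

\begin{corollary}\label{cover}
For each $p\in\mathcal P$ there are $z_1,\dots,z_s\in\pi_*\mathcal I$ of odd
degree such that a power of $p$ lies in the ideal $(h(z_1),\dots,h(z_s))$ of
$H_*\mathcal I$.
\end{corollary}

\begin{proof}
Every prime ideal of $H_*\mathcal I$ is the kernel of evaluation at some
series $f$ over some field. If it contains $h(z)$ for all $z$ of odd degree,
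then $f'=0$ by the proposition. So it contains $b_1,b_3,\dots$, and hence $p$
by lemma~\ref{oddideal}. Thus $p$ is in the radical of the ideal generated by
these $h(z)$.
\end{proof}

\section{The top cell of a smash power}

In this section and the next, spectra are $2$--local, bounded below and of
finite type. They are given cell structures with finite skeleta $X^{(N)}$,
and connective spectra have no negative cells. We write $X^t$ for the
$t$--fold smash power.

\subsection*{The Adams tower}

Let $S$ be the sphere spectrum and $H$ the mod $2$ Eilenberg--MacLane
spectrum. The fibre $I$ of $S\to H$ is connective. A map $X\to Y$ has
\emph{filtration} $\ge s$ if it lifts to $Y\sm I^s$. Lower bounds on
filtration add under composition and smash product. The maps of filtration
$\ge1$ are those which are zero in homology, and we call them \emph{ghosts}.

Let $E_s$ be the cofibre of $I^s\to S$, with $0$--skeleton $S$. Now $I^s$ is
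the total fibre of the cube formed by the spectra $H^{\sm T}$ for
$T\subset\{1,\dots,s\}$. Hence
\begin{equation}\label{cube}
E_s\simeq\operatorname*{holim}_{T\ne\emptyset}H^{\sm T},
\end{equation}
and in particular $E_s$ is an $E_\infty$ ring spectrum.

\begin{definition}
Let $Y=Y'\cup_\phi e^d$, and let $Z$ be a spectrum with a given \emph{unit}
$S\to Z$. We say that $Y$ \emph{splits over} $Z$ if the unit $S^d\to S^d\sm
Z$ lifts to $Y\sm Z$. Equivalently, $\phi$ becomes null in $Y'\sm Z$.
\end{definition}

Thus $Y$ splits over $E_s$ if and only if $\phi$ has filtration $\ge s$.
Splittings can be pushed forward along unit-preserving maps, and they can be
smashed together. The distinguished cell of $Y^t$ is $(e^d)^t$. Since $E_s$
is a ring spectrum, if $Y$ splits over $E_s$ then so does $Y^t$. Counting
dimensions places this splitting in a skeleton of $E_s$ which grows linearly
with $t$. One extra unit of filtration makes the growth sublinear.

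\begin{theorem}\label{compress}
Let $s\ge1$ and $\varepsilon>0$, and let $Y=Y'\cup_\phi e^d$ be a finite
spectrum which splits over $E_{s+1}$. Then $Y^t$ splits over
$E_s^{(\lfloor\varepsilon t\rfloor)}$ for all sufficiently large $t$.
\end{theorem}

\subsection*{Two lemmas}

A map $C\to X$ gives the usual decreasing filtration $F^j=F^j(X,C)$ of $X^t$.
Here $F^j$ is the homotopy colimit of the smash products in which at least
$j$ of the $t$ factors are $C$ and the rest are $X$. The construction is
natural in the map, and $F^j/F^{j+1}$ is a wedge of copies of
$C^j\sm(X/C)^{t-j}$.

\begin{lemma}\label{ghosts}
If $C\to X$ is a ghost, then so is each map $F^{j+1}\to F^j$.
\end{lemma}

\begin{proof}
The groups $H_*(F^j/F^{j+1})$ form a complex, namely the $t$--th tensor power
of the surjection $H_*(X/C)\to H_{*-1}C$. It is exact at each $j\ge1$. Use
downward induction, starting from $F^{t+1}=0$. If the later maps in the
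filtration are ghosts, then $H_*F^{j+1}$ is the group of cycles in
$H_*(F^{j+1}/F^{j+2})$. By exactness, $H_*(F^j/F^{j+1})\to H_{*-1}F^{j+1}$ is
onto. So $F^{j+1}\to F^j$ is a ghost.
\end{proof}

\begin{lemma}\label{line}
For every $\theta>0$ there is a ghost $G\to S$, with $G$ finite, which has
the following property. If $P$ is finite of dimension at most $q$, where
$q\ge0$, then every map $P\to S$ of filtration greater than $\theta q$
factors through $G$.
\end{lemma}

\begin{proof}
Let $A$ be the Steenrod algebra and $A(j)$ the subalgebra generated by
$Sq^1,\dots,Sq^{2^j}$. Choose $j$ with $(2^{j+1}-1)\theta\ge1$. Mitchell
\cite{Mi} constructs a nonzero finite spectrum $F$ whose cohomology is free
over $A(j)$. Shift it so that its homology starts in degree $0$. Let $S\to F$
be a bottom cell which is nonzero in homology, and let $G$ be the fibre.

Suppose that an $A$--module $V$ is free over $A(j)$ and vanishes below degree
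$-q$. Then $A\otimes_{A(j)}V$ is free over $A$. The kernel of its projection
to $V$ is free over $A(j)$ and vanishes below degree $2^{j+1}-q$. Iterating,
we find that $\mathrm{Ext}_A^{a,b}(V,\F)=0$ for $b<2^{j+1}a-q$.

This applies to $V=H^*(F\sm DP)$, where $DP$ is the Spanier--Whitehead dual.
By convergence of the Adams spectral sequence, an element of
$[P,F]=\pi_0(F\sm DP)$ of filtration $\ge a$ is zero whenever
$(2^{j+1}-1)a>q$. So $P\to S\to F$ is null.
\end{proof}

\subsection*{Proof of theorem \ref{compress}}

After suspending, we may assume that $Y'$ is connective and $d\ge1$. Put
$C=Y'\sm I$. Then $\phi$ factors through a map $\phi_1\colon S^{d-1}\to C$ of
filtration $\ge s$. Let $Y_1=C\cup_{\phi_1}e^d$. There are maps of pairs
$$(Y_1,C)\to(Y,C)\to(Y,Y'),$$
whose composite has degree one on the distinguished cell, and $C\to Y$ is a
ghost. Put $L=\lfloor\varepsilon t/2d\rfloor$ and $Z=E_s^{(dL)}$. We take $t$
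large enough that $L\ge1$, so that $\pi_0Z=\pi_0E_s$.

Since $Y_1$ splits over $E_s$, so do $Y_1^t$ and its quotient
$Y_1^t/F^L(Y_1,C)$. This quotient has no cells below dimension $d(t-L+1)$. By
cellular approximation it splits over $Z$. Hence the attaching map
$S^{dt-1}\to F^1(Y_1,C)\sm Z$ of the distinguished cell lifts to
$F^L(Y_1,C)\sm Z$.

Put $X=F^1(Y,Y')\sm Z$, a connective spectrum. The obstruction to splitting
$Y^t$ over $Z$ is a map $\delta\colon S^{dt-1}\to X$. By the last paragraph
it factors through
$$F^L(Y,C)\sm Z\to F^1(Y,C)\sm Z.$$
So $\delta$ has filtration $\ge L-1$, by lemma~\ref{ghosts}.

Put $\ell=\lfloor(L-1)/s\rfloor$, and let $P$ be the $dt$--skeleton of
$I^\ell$. Then $\delta$ lifts to $X\sm(I^\ell)^s$, and hence to $X\sm P^s$.
Take $G$ from lemma~\ref{line} with $\theta=\varepsilon/4d^2s$; it does not
depend on $t$. For large $t$ we have $\ell>\theta dt$, so $P\to S$ factors
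through $G$. Therefore $\delta$ becomes null in $X\sm Z'$, where $Z'$ is the
cofibre of $G^s\to S$. In other words, $Y^t$ splits over $Z\sm Z'$.

The map $G^s\to S$ has filtration $\ge s$, so the unit of $E_s$ extends over
$Z'$. Multiplication now gives a unit-preserving map $Z\sm Z'\to E_s$. Its
source has dimension at most $dL+\dim Z'$, which is at most
$\lfloor\varepsilon t\rfloor$ for large $t$. Cellular approximation finishes
the proof. \qed

\section{Spherical powers}

Let $R$ be a connective $E_\infty$ ring spectrum, $2$--local and of finite
type. Fix elements $z_1,\dots,z_s\in\pi_*R$ of odd degree, where $s\ge1$.

\begin{theorem}\label{criterion}
Let $p\in H_*R$ be a homogeneous primitive, some power of which lies in the
ideal $(h(z_1),\dots,h(z_s))$. Then there is a power of two, $a$, such that
$p^{at}$ is the Hurewicz image of a torsion element for all sufficiently
large $t$.
\end{theorem}

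The coefficients which express a power of $p$ in terms of the $h(z_i)$ are
not assumed to be primitive. The idea is that $p^{at}$ is divisible by high
powers of the $z_i$, and these kill obstructions in a range that grows
linearly with $t$. By theorem~\ref{compress} such a range is enough.

\subsection*{Mahowald's spectrum}

\begin{lemma}\label{mahowald}
Let $z\in\pi_dR$ with $d$ odd. Let $\kappa\colon P\to S$ be a ghost, with $P$
finite of dimension at most $N$. If $e\ge2N+2$, then $z^e\kappa\colon
\Sigma^{de}P\to R$ is null.
\end{lemma}

\begin{proof}
Let $\rho$ be the permutation bundle over the space of unordered
configurations of $e$ points in the plane. The $E_2$ structure of $R$ extends
$z^e$ over the Thom space of $d\rho$. The bundle $2\rho$ is trivial, by
Lagrange interpolation \cite{CMM}. So this Thom space is stably
$\Sigma^{de}T_e$, where $T_e$ is the Thom spectrum of $\rho$ with its bottom
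cell in dimension $0$. Mahowald \cite{Ma} proved that
$$H^*T_e\cong A/A\{\chi Sq^i: i>\lfloor e/2\rfloor\}.$$
Hence the Thom class $T_e\to H$ is a homology isomorphism in degrees up to
$N+1$, and its fibre is $N$--connected. The composite $P\to S\to H$ is null,
and therefore so is $P\to S\to T_e$.
\end{proof}

\subsection*{Koszul complexes}

Define $R$--modules
$$Q_e=R/z_1^e\sm_R\cdots\sm_RR/z_s^e,\qquad Q=Q_1 .$$
A map $\alpha\colon Y\to R$ \emph{acts trivially} on an $R$--module $V$ if
the induced module map $Y\sm V\to V$ is null. If $\alpha$ and $\alpha'$ act
trivially on the two ends of a cofibre sequence of modules, then their
product acts trivially on the middle term. Recall also that $z^2$ acts
trivially on $R/z$.

\begin{lemma}\label{kill}
Suppose that $\alpha\colon Y\to R$ acts trivially on $Q$. Let $\kappa\colon
P\to S$ have filtration $\ge s$, with $P$ finite of dimension at most $N$. If
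$t\ge s(2N+2)$, then the product $\alpha^t\kappa\colon Y^t\sm P\to R$ is
null.
\end{lemma}

\begin{proof}
Put $e=2N+2$. By lemma~\ref{mahowald}, for each $i$ the module map $R\sm
I^{(N)}\to R$ lifts to the fibre of multiplication by $z_i^e$. This fibre is
a shift of $R/z_i^e$. Now $\kappa$ factors through $(I^{(N)})^s$. Smashing
the $s$ lifts together over $R$, we see that $R\sm P\to R$ factors, as a
module map, through a shift of $Q_e$.

Each $R/z_i^e$ has a filtration with $e$ layers, all shifts of $R/z_i$. So
$Q_e$ has a filtration with at most $se$ layers, each a wedge of shifts of
$Q$. Hence $\alpha^t$ acts trivially on $Q_e$, and the lemma follows.
\end{proof}

\begin{lemma}\label{model}
Let $p$ be as in theorem~\ref{criterion} and let $r\ge1$. There are a power
of two, $a$, a finite spectrum $Y=Y'\cup e^d$ with $\dim Y'<d$, and a map
$\alpha\colon Y\to R$ such that
\begin{enumerate}
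\item $Y$ splits over $E_r$;
\item $\alpha$ acts trivially on $Q$;
\item $\alpha_*[e^d]=p^a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the ring spectrum of $R$--module endomorphisms of $Q$, and let $J$
be the fibre of the ring map $R\to B$. Both are finite $R$--modules, so they
are bounded below and of finite type. A map to $R$ acts trivially on $Q$ if
it lifts to $J$. Each $z_i^2$ maps to zero in $\pi_*B$, so the image of $p$
in $H_*B$ is nilpotent.

The Adams spectral sequence of $R$ is a spectral sequence of commutative
$\F$--algebras, and $p$ lies on the zero line of its second page. By the
Leibniz rule $p^{2^r}$ survives to page $r+2$. So it lifts to an element
$u\in\pi_*(R\sm E_r)$.

The image $\bar u$ of $u$ in $\pi_*(B\sm E_r)$ is nilpotent. To see this,
note that the $r$ projections $E_r\to H$ in \eqref{cube} are homotopic, since
$H^0E_r=\F$. So $\bar u$ becomes nilpotent in $\pi_*(B\sm H^{\sm T})$ for
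every nonempty $T$. The telescope of multiplication by $\bar u$ thus vanishes
on each $B\sm H^{\sm T}$. Telescopes commute with finite homotopy limits, so
it vanishes on $B\sm E_r$, as required.

Hence $u^{2^j}$ lifts, for some $j$, to an element $v\in\pi_d(J\sm E_r)$. The
image $\bar v\in H_dJ$ of $v$ maps to $p^a$, where $a=2^{r+j}$. Let
$Y'=J^{(d-1)}$. Since $I^r$ is connective, the boundary $\partial
v\in\pi_{d-1}(J\sm I^r)$ comes from some $\tilde\phi\in\pi_{d-1}(Y'\sm I^r)$.
Let $\phi\in\pi_{d-1}Y'$ be the image of $\tilde\phi$, and put
$Y=Y'\cup_\phi e^d$. The lift $\tilde\phi$ determines a splitting
$w\in\pi_d(Y\sm E_r)$ whose boundary is the image of $\tilde\phi$.

The map $\phi$ is null in $J$, so $Y'\to J$ extends to $\beta\colon Y\to J$.
The elements $v$ and $\beta_*w$ have the same boundary, so they differ by the
image of an element of $\pi_dJ$. Alter $\beta$ on the top cell by this
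element. Then $\beta_*[e^d]=\bar v$, and the composite $\alpha\colon Y\to
J\to R$ has the three properties.
\end{proof}

\subsection*{Proof of theorem \ref{criterion}}

Apply lemma~\ref{model} with $r=s+2$. Put $N=\lfloor t/3s\rfloor+1$. For
large $t$ we have $t\ge s(2N+2)$, and theorem~\ref{compress} gives a
splitting
$$\sigma\colon S^{dt}\to Y^t\sm E_{s+1}^{(N-1)} .$$
The fibre $P$ of the unit $S\to E_s^{(N)}$ is finite of dimension less than
$N$, and $P\to S$ factors through $I^s$. By lemma~\ref{kill}, $\alpha^t$
extends to a map
$$\mu\colon Y^t\sm E_s^{(N)}\to R .$$
Let $\rho\colon E_{s+1}^{(N-1)}\to E_s^{(N)}$ be the restriction of a
cellular approximation to the projection $E_{s+1}\to E_s$. Define
$$\zeta=\mu\circ(1\sm\rho)\circ\sigma\in\pi_{dt}R .$$

The maps $I^{s+1}\to I^s\to S$ are ghosts, so $E_{s+1}\to E_s$ is zero on
$H_i$ for $i>0$. The same is then true of $\rho$, because
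$H_iE_s^{(N)}=H_iE_s$ for $i<N$. Hence the Hurewicz image of
$(1\sm\rho)\sigma$ lies in $H_{dt}(Y^t)\otimes H_0E_s^{(N)}$. This group has
just one nonzero element, $[e^d]^{\otimes t}\otimes1$, and the image is
nonzero because $\sigma$ is a splitting. Therefore $h(\zeta)=p^{at}$.

Finally, $E_s$ is rationally trivial, so $H_i(E_s^{(N)};\mathbb Q)=0$ for
$i<N$. Thus $\rho$ is rationally null, and $\zeta$ has finite order. \qed

\section{Immersions and embeddings of powers}

\subsection*{Proof of theorem \ref{Fiso}}

Squaring is additive mod $2$, so in (2) we may take $p$ to be homogeneous.
Corollary~\ref{cover} supplies the hypothesis of theorem~\ref{criterion} for
$R=\mathcal I_{(2)}$, and the torsion in $\pi_*\mathcal I_{(2)}$ is $\mathcal
T$. Taking $t$ to be a large power of two proves (2).

For (1) we use the theorem of Mathew, Naumann and Noel \cite{MNN}: in an
$H_\infty$ ring spectrum, a homotopy class with zero integral Hurewicz image
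is nilpotent. Let $\zeta$ be homogeneous with $2^c\zeta=0$ and $h(\zeta)=0$.
Its integral Hurewicz image has the form $2y$, with $2^{c+1}y=0$. So
$\zeta^{c+1}$ has zero integral Hurewicz image, and $\zeta$ is nilpotent. By
graded commutativity, a finite sum of such elements is nilpotent too. \qed

\subsection*{Proof of theorem \ref{main}}

Let $n=\dim M$ and $k=a(M)$. The polynomial
$$p=b_1^k\,p_M(b_2/b_1,\,b_3/b_1,\dots)$$
lies in $H_{n+k}MO(k)$ and maps to $p_M$. The class $p_M$ is spherical in
$MO$, and the map is injective in homology, so $p$ is primitive. By
theorem~\ref{Fiso} we have $p^{t_0}=h(\zeta)$ for some $t_0$ and $\zeta$. We
may replace $\zeta$ by its component of weight $t_0k$.

By Wells' theorem, $\zeta$ is represented by an immersion of a manifold $V$
of dimension $t_0n$ in $\R^{t_0(n+k)}$. Setting $b_1=1$ gives
$p_V=p_M^{t_0}$, so $V$ is cobordant to $M^{t_0}$. Powers of this immersion
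show that $\imm(M^t)\le tk$ whenever $t_0$ divides $t$. The reverse
inequality is \eqref{lower}. \qed

\subsection*{Arbitrary powers}

\begin{corollary}
For every non-bounding manifold $M$ of positive dimension there is a constant
$b$ such that, for all $t\ge1$,
$$t\,a(M)\le\imm(M^t)\le\emb(M^t)\le t\,a(M)+b .$$
\end{corollary}

\begin{proof}
We use the familiar method for embedding a product; compare \cite{B1}. Keep
$V$ from the last proof, and put $q=t_0(n+k)$. Choose $b>2\dim V$. For
$m\ge b$, the immersion of $V$ in $\R^q\subset\R^{q+m}$ is regularly
homotopic to an embedding, whose normal bundle has a trivial summand of rank
$m$. So $V\times\R^m$ embeds in $\R^{q+m}$. By induction on $j$, the manifold
$V^j\times\R^b$ embeds in $\R^{jq+b}$.

Write $t=jt_0+i$ with $0\le i<t_0$. Then $M^i$ embeds in $\R^b$, and $M^t$ is
cobordant to $V^j\times M^i$. This embeds in $\R^{jq+b}$, which lies in
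$\R^{t(n+k)+b}$.
\end{proof}

\begin{remark}
In particular, for every $j\ge2$ some power $(\RP^{2^j-2})^t$ is cobordant to
a manifold which immerses in codimension $t$, although for $j\ge4$ the single
factor is cobordant to no immersed hypersurface. We do not know whether the
equality $\imm(M^t)=t\,a(M)$ holds for all sufficiently large $t$.
\end{remark}

\end{document}
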